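# Large deviations of the second eigenvalue of supercritical sparse random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second eigenvalue of a $k$-uniform hypergraph, in the sense of Friedman and Wigderson, is the injective norm of its centred adjacency tensor. We determine its upper tail large deviations for the Erdős–Rényi hypergraph, for every $k\ge3$ and throughout the regime $\log n\ll np\ll n$. The speed is $np$, and the deviation is produced by boundedly many $(k-1)$-sets of high codegree. The rate function balances their Poissonian cost against the ground state energy of a mixed spherical spin glass in an external field. It jumps at the typical value, and for $k=3$ we compute it in closed form. The proof builds on the localisation strategy that Augeri and Basak introduced for sparse matrices.

## 1. Introduction and main results

### 1.1. Setup and main results

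Friedman and Wigderson [12] defined a second eigenvalue for hypergraphs and asked how large it is for a random hypergraph. Its order of magnitude was found only recently [15, 19]. For graphs much more is known: Augeri and Basak [3] computed the exact exponential rate of the upper tail whenever the mean degree is much larger than $\log n$ and much smaller than $n$. Their proof uses resolvents and Schur complements, which are not available for tensors. In this paper we solve the upper tail problem for hypergraphs in the same range of sparsity.

Fix $k\ge3$. The letters $e$ and $f$ denote sets of $k$ and $k-1$ vertices respectively, and $x^e:=\prod_{i\in e}x_i$.

**Definition 1.1 (Second eigenvalue).** Let $(\xi_e)_{e\subset[n]}$ be i.i.d. $\mathrm{Ber}(p)$ variables. The adjacency tensor has entries $A_{i_1\dots i_k}=\xi_{\{i_1,\dots,i_k\}}$ for distinct indices, and zero otherwise. Set $\sigma^2:=np(1-p)$ and
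$$\lambda:=\frac1{\sqrt{k!}\,\sigma}\ \max_{\|x_1\|=\dots=\|x_k\|=1}\langle A-\mathbb EA,\ x_1\otimes\dots\otimes x_k\rangle .$$

A symmetric multilinear form on a Euclidean space attains its norm on the diagonal [4]. Hence, with $\mathbb B^n$ the unit ball,
$$\lambda=\max_{x\in\mathbb B^n}|H(x)|,\qquad H(x):=\sqrt{k!}\sum_eX_ex^e,\qquad X_e:=\frac{\xi_e-p}{\sigma}.$$
By multilinearity, $H$ is $k\lambda$-Lipschitz on $\mathbb B^n$.

**Definition 1.2 (Rate function).** For $u\in\mathbb B^m$ put
$$\Sigma_j(u):=\sum_{|g|=j}(u^g)^2,\qquad \nu_u(s):=k!\sum_{j=0}^k\Sigma_{k-j}(u)\frac{s^j}{j!},\qquad r_u:=1-\|u\|^2,$$
where $g$ runs over subsets of $[m]$. For $q\in[0,r_u]$ and $\tau\ge0$ let
$$P_u(q,\tau):=\inf_\gamma\ \frac12\Big[\gamma(q)\tau+\int_q^{r_u}\Big(\gamma\nu_u''+\frac1\gamma\Big)\Big].\tag{1.1}$$
The infimum is over *admissible* $\gamma$, meaning continuous, concave, nonincreasing functions from $[q,r_u]$ to $(0,\infty)$. For $\rho=(\rho_f)_{f\subset[m]}$ with all $\rho_f\ge1$, set
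$$\Gamma(u,\rho):=P_u\Big(0,\ k!\sum_f\rho_f(u^f)^2\Big).$$
Finally, with $h(s):=s\log s-s+1$,
$$I(t):=\inf\Big\{\sum_{f\subset[m]}h(\rho_f)\ :\ m\in\mathbb N,\ u\in\mathbb B^m,\ \Gamma(u,\rho)\ge t\Big\}.$$

Let $z_k$ be the positive solution of $k(1+z)\log(1+z)=z(k+z)$, and define $E_k>0$ by
$$E_k^2=(k+z_k)\log(1+z_k)/z_k .$$
This is the ground state energy of the spherical $k$-spin model [2, 8]. For example $z_3\approx1.82$ and $E_3^2=2.7456\ldots$

**Theorem 1.3 (Upper tail).** Let $\log n\ll np\ll n$. For every $t>E_k$,
$$\lim_{n\to\infty}\frac1{np}\log\mathbb P(\lambda\ge t)=-I(t)\in(-\infty,0).$$
For every $t<E_k$ there is $c>0$ such that $\mathbb P(\lambda\le t)\le \mathrm e^{-cn}$ for large $n$.

For $k=3$ the variational problem can be solved.

**Theorem 1.4 (Three-uniform case).** Let $k=3$ and $t>E_3$. Let $q$ be the solution in $(1/3,2/3)$ of $6(1-q)^2=t^2(2-3q)$. Then
$$I(t)=h\Big(2+\frac2{q(2-3q)}\Big).$$

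**Remark 1.5.** The following facts are proved in Section 6.

1. The function $I$ is continuous on $(E_k,\infty)$, and $\lim_{t\downarrow E_k}I(t)>0$.
2. For $k=3$ it is optimal to raise the codegree of a single pair. It must reach about $8.55\,np$ before $\lambda$ moves, so the jump of $I$ is about $10.8$.
3. As $t\to\infty$, $I(t)\sim2(k^k/k!)\,t^2\log t$. A single $(k-1)$-set achieves this asymptotically. For $k\ge4$ we do not prove that a single set is exactly optimal.

We also describe the hypergraph on the tail event. Let $D_f$ be the codegree of $f$, that is, the number of hyperedges containing $f$. Put $\hat\rho_f:=\max(1,D_f/np)$. Call $f$ *$\kappa$-heavy* if $\hat\rho_f>1+\kappa$, and let $\mathcal C_\kappa$ be the sum of $h(\hat\rho_f)$ over the $\kappa$-heavy sets.

**Theorem 1.6 (Structural result).** Let $\log n\ll np\ll n$, $t>E_k$ and $\varepsilon>0$. For every sufficiently small $\kappa>0$ there is $\eta>0$ such that, conditionally on $\lambda\ge t$, the following hold with probability tending to one:

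1. $|\mathcal C_\kappa-I(t)|\le\varepsilon$;
2. every maximiser $x$ of $|H|$ on $\mathbb B^n$ satisfies $|x^f|\ge\eta$ for some $\kappa$-heavy $f$.

### 1.2. Background and related works

For $np\ge C\log n$, and in a closely related model, Friedman and Wigderson [12] bounded the normalised second eigenvalue by $O((\log n)^{k/2})$. Further bounds with logarithmic terms appear in [18, 6]. The logarithms were removed by Lucca and Pesenti [15], and Zhou and Zhu [19] found the correct order at all sparsity levels. See also [9, 14]. These results hold up to constants depending on $k$. Together with convex concentration they bound the tail by $\mathrm e^{-ct^2np}$ for large $t$, but they do not identify its rate.

For matrices, high degrees create outliers when $np\asymp\log n$ [1], and they govern the upper tail when $np\gg\log n$ [3]. We take the central idea from [3]. The maximiser is split into a localised part and a flat part. The flat part enters through a convex function with a flat gradient, which concentrates at a speed faster than $np$, so that only degrees are left to deviate.

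The Gaussian ground state formula behind (1.1) is due to Chen and Sen [8] and to Jagannath and Tobasco [20]. Restricting a spherical model to a band, as in Lemma 3.1(d), is standard; see Subag [17]. Sawhney and Sellke [16] proved universality of the ground state under moment assumptions that exclude $p\to0$. We follow them in fixing the localised coordinates, applying the Lindeberg method [7] to the others, and reducing the field to its norm.

Grouping coordinates by size goes back to Kahn and Szemerédi [11]. The quadratic penalty in Proposition 5.2 is modelled on the diagonal term of the Ihara–Bass formula, as used in [5]. The main new steps are Propositions 3.3 and 5.2.

### 1.3. Notational conventions

We assume $\log n\ll np\ll n$ throughout. An event holds *with overwhelming probability* (w.o.p.) if its complement $\mathcal E_n$ satisfies $(np)^{-1}\log\mathbb P(\mathcal E_n)\to-\infty$. Since $np\gg\log n$, we may intersect $n^{O(1)}$ such events when they obey a common bound. Constants $C,c$ do not depend on $n$. We repeatedly use
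$$\mathbb EX_e=0,\qquad \mathbb EX_e^2=\frac1n,\qquad |X_e|\le\frac1\sigma,\qquad k!\,\Sigma_{k-1}(x)\le k\quad(x\in\mathbb B^n),$$
as well as
$$\sum_{i\notin f}X_{f\cup i}^2=\frac{(1-2p)D_f+(n-k+1)p^2}{\sigma^2}\le\hat\rho_f .\tag{1.2}$$

### Organisation of the rest of the paper

Section 2 sketches the argument. The lower bound is proved in Section 3, using an estimate on flat vectors from Section 4. The upper bound and Theorem 1.6 are proved in Section 5. Section 6 studies the rate function, and the appendix treats the Gaussian model.

## 2. Outline of the proof

### 2.1. The lower bound

Fix $m$ vertices carrying the vector $u$, and give each $f$ among them codegree $\rho_fnp$. This costs $np\sum h(\rho_f)$. The other coordinates then see a mixed spin glass with mixture $\nu_u$, in a field of squared norm $k!\sum\rho_f(u^f)^2$. With Gaussian disorder its maximum would be $\Gamma(u,\rho)$.

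The field is essentially supported on $O(np)$ vertices. The optimal vector is therefore not flat, and the Lindeberg method does not apply to it. We first move along the localised part of the field, which creates a new field from unexposed hyperedges. After boundedly many such moves the localised part can be discarded, and we finish with a flat vector.

### 2.2. The upper bound

Write a vector as $u+y+w$. Here $u$ lives on the vertices of the heavy sets, $w$ has entries $O(n^{-1/2})$, and $y$ contains the remaining large entries. For fixed $y$, the maximum over $w$ concentrates at speed $n$. This beats both $np$ and the entropy of $y$.

The vector $y$ can have many scales, and its energy must be bounded with the right constant. Take a function $\gamma$ from (1.1), and expose the vertices in decreasing order of $|y_i|$. We show that vertex $i$ gains on average at most $y_i^2/(2\gamma)$, plus $\gamma/2$ times a sum of squares of the terms exposed at $i$. By (1.2), these squares are controlled by codegrees. Thus $y$ accounts for the integral in (1.1) over $[0,\|y\|^2]$, and $w$ accounts for the rest.

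## 3. Large deviation lower bound

Fix $u\in\mathbb B^m$ and regard it as a vector supported on a set $V\subset[n]$ of size $m$. We drop the subscript $u$ from $\nu$, $r$ and $P$. If $y\in\mathbb B^n$ vanishes on $V$, then
$$0\le\nu^{(j)}(\|y\|^2)-k!\,\Sigma_{k-j}(u+y)\le C\|y\|_\infty^2 .\tag{3.1}$$
This follows from $\Sigma_l(u+y)=\sum_a\Sigma_{l-a}(u)\Sigma_a(y)$ and $0\le\|y\|^{2a}-a!\,\Sigma_a(y)\le a^2\|y\|_\infty^2$. Likewise, the coefficients of $\nu(s)$ are bounded by those of $(\|u\|^2+s)^k$. In particular $\nu'\le k$ on $[0,r]$.

### 3.1. The Gaussian model and flat vectors

For $q\in[0,r]$, let $G_q$ be the centred Gaussian polynomial on $\mathbb R^N$ with covariance
$$\mathbb E\,G_q(w)G_q(w')=\frac1N\big[\nu(q+\langle w,w'\rangle)-\nu(q)-\nu'(q)\langle w,w'\rangle\big].$$
Write $\Delta(q,a):=\nu'(q+a^2)-\nu'(q)$. The next lemma is derived from [8] in Appendix A.

**Lemma 3.1.**

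(a) As $N\to\infty$, uniformly in $q$ and in $v$ of bounded norm,
$$\mathbb E\max_{\|w\|^2\le r-q}\big(\langle v,w\rangle+G_q(w)\big)=P(q,\|v\|^2)+o(1).$$
The Lipschitz constant of $G_q$ on $\mathbb B^N$ is bounded in $L^2$.

(b) For fixed $m$, $P_u(q,\tau)$ is jointly continuous. It is a nondecreasing, convex, $1$-Lipschitz function of $\sqrt\tau$.

(c) $P_0(0,0)=E_k$, and this infimum is attained. Moreover,
$$P(0,\tau)^2\le r\big(\tau+\nu'(r)-\nu'(0)\big),$$
with equality if $\tau+\nu'(r)-\nu'(0)\ge r\nu''(r)$.

(d) For $\tau_1,\tau_2\ge0$,
$$P(q,\tau_1+\tau_2)\le\max_{0\le a\le\sqrt{r-q}}\Big[a\sqrt{\tau_1}+P\big(q+a^2,\tau_2+\Delta(q,a)\big)\Big].$$

Let $S\supset V$, let $y$ be supported on $S\setminus V$ with $q:=\|y\|^2\le r$, and put $x=u+y$. For $w$ vanishing on $S$,
$$H(x+w)=H(x)+\langle v(x),w\rangle+H_S(x;w),\tag{3.2}$$
where, for $i\notin S$,
$$v(x)_i:=\sqrt{k!}\sum_{f\subset S}X_{f\cup i}x^f,\qquad H_S(x;w):=\sqrt{k!}\sum_{|e\setminus S|\ge2}X_e(x+w)^e .$$
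The three terms in (3.2) involve disjoint families of hyperedges, so they are independent. For $M,\delta>0$ define
$$\mathcal W:=\Big\{w\in\tfrac\delta{\sqrt n}\mathbb Z^n:\ w|_S=0,\ \|w\|^2\le r-q,\ \|w\|_\infty\le\tfrac M{\sqrt n}\Big\},$$
and for deterministic $v$ vanishing on $S$ put
$$F:=\max_{w\in\mathcal W}\big(\langle v,w\rangle+H_S(x;w)\big).$$
Call a sequence $v=v^{(n)}$ *asymptotically flat* if
$$\lim_{M\to\infty}\limsup_{n\to\infty}\sum_iv_i^2\mathbf 1\{|v_i|>M/\sqrt n\}=0 .$$
The following is proved in Section 4.

**Proposition 3.2.** Let $\varepsilon>0$.

(a) For all $M,\delta,K$ there is $c>0$ such that, for large $n$ and uniformly in $S$, $y$ and $\|v\|\le K$,
$$\mathbb P\big(F>P(q,\|v\|^2)+\varepsilon\big)\le\mathrm e^{-cn}.$$

(b) If $|S|=o(n)$, $\|y\|_\infty\to0$ and $v$ is asymptotically flat, then there are $M,\delta,c>0$ such that for large $n$,
$$\mathbb P\big(F<P(q,\|v\|^2)-\varepsilon\big)\le\mathrm e^{-cn}.$$

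Part (b) with $S=\emptyset$ and $v=0$ gives the last assertion of Theorem 1.3.

### 3.2. Localised external fields

We now remove the flatness assumption on the field.

**Proposition 3.3.** Consider deterministic sequences $(S,y,v)$ as above, with
$$|S|=o(n),\qquad\|y\|^2=q,\qquad\|v\|^2\to\tau,\qquad\|y\|_\infty+\|v\|_\infty\to0 .$$
Let $Z$ be the maximum of $\langle v,w\rangle+H_S(x;w)$ over all $w$ vanishing on $S$ with $\|w\|^2\le r-q$. Then $Z\ge P(q,\tau)-o_{\mathbb P}(1)$.

*Proof.* Fix $K,\varepsilon>0$ and let $\mathcal K:=\{(q,\tau):0\le q\le r,\ 0\le\tau\le K+\nu'(q)\}$. By continuity there is $\eta>0$ such that
$$a\sqrt{K+k}+P\big(q+a^2,\tau+\Delta(q,a)\big)\le P(q,\tau)+\varepsilon\tag{3.3}$$
whenever $(q,\tau)\in\mathcal K$ and $a^2\le\min(\eta,r-q)$. We prove by induction on $j$ that
$$Z\ge P(q,\tau)-\varepsilon-o_{\mathbb P}(1)$$
for all sequences, indexed by any infinite set of $n$, with $(q,\tau)\in\mathcal K$ and $q>r-j\eta$. The case $j=0$ is empty. In the induction step we may pass to subsequences.

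Choose a subsequence along which $\sum_iv_i^2\mathbf 1\{|v_i|\le M/\sqrt n\}$ converges for each integer $M$. These limits increase to some $\tau_2$; put $\tau_1=\tau-\tau_2$. Splitting the coordinates at $M_n/\sqrt n$, with $M_n\to\infty$ slowly, gives $v=v'+v''$ with disjoint supports, where
$$|\operatorname{supp}v'|=o(n),\qquad\|v'\|^2\to\tau_1,\qquad\|v''\|^2\to\tau_2,$$
and $v''$ is asymptotically flat. Let $a$ attain the maximum in Lemma 3.1(d).

*Case 1: $\tau_1=0$ or $a^2\le\eta$.* By (3.3), $P(q,\tau)\le P(q,\tau_2)+\varepsilon$. For fixed $M$ and all $w\in\mathcal W$,
$$|\langle v',w\rangle|\le M\|v'\|\sqrt{|\operatorname{supp}v'|/n}=o(1).$$
The claim follows from Proposition 3.2(b) applied to $v''$.

*Case 2: $\tau_1>0$ and $a^2>\eta$.* Put $y_1=av'/\|v'\|$, $x'=x+y_1$ and $S'=S\cup\operatorname{supp}v'$. Then $\|y_1\|_\infty\to0$. For $i\notin S'$ let
$$\tilde v_i:=\sqrt{k!}\sum_{f\subset S',\ f\not\subset S}X_{f\cup i}\,(x')^f .$$
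Take $w=y_1+w'$ with $w'$ vanishing on $S'$, and sort the hyperedges by $|e\setminus S'|$. This gives
$$Z\ge a\|v'\|+H_S(x;y_1)+Z',$$
where $Z'$ is the maximum associated with $(S',y+y_1,v''+\tilde v)$. The middle term is centred, with variance at most $1/n$.

The $\tilde v_i$ are independent and centred. By (3.1), $n\,\mathbb E\tilde v_i^2\to\Delta(q,a)$. Also
$$\sum_i\mathbb E\tilde v_i^4\le C(n^{-1}+\sigma^{-2})\to0,\qquad\mathbb E\langle v'',\tilde v\rangle^2\le C/n .$$
Hence $\|\tilde v\|_\infty\to0$ and $\|v''+\tilde v\|^2\to\tau_2+\Delta(q,a)$ in probability, and almost surely along a further subsequence.

The vector $\tilde v$ is independent of $H_{S'}(x';\cdot)$, and $(q+a^2,\tau_2+\Delta(q,a))\in\mathcal K$. We may therefore apply the induction hypothesis conditionally on $\tilde v$. It yields
$$Z\ge a\sqrt{\tau_1}+P\big(q+a^2,\tau_2+\Delta(q,a)\big)-\varepsilon-o_{\mathbb P}(1).$$
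The choice of $a$ completes the induction. Since $\varepsilon$ and $K$ are arbitrary, the proposition follows. ∎

### 3.3. Proof of the lower bound in Theorem 1.3

Take $(m,u,\rho)$ with $\Gamma(u,\rho)>t$. For $f\subset V$ let $N_f=\{i\notin V:\xi_{f\cup i}=1\}$. These sets are independent. By Stirling's formula, the event $\mathcal E$ that $|N_f|=\lfloor\rho_fnp\rfloor$ for all $f\subset V$ satisfies
$$\log\mathbb P(\mathcal E)=-np\Big(\sum_fh(\rho_f)+o(1)\Big).$$
Given $\mathcal E$, the $N_f$ are independent uniform sets of these sizes. So $\mathbb E[\,|N_f\cap N_{f'}|\mid\mathcal E]=O(np^2)$ for $f\ne f'$. With $S=V$, it follows that
$$\|v(u)\|^2=\frac{k!}{\sigma^2}\sum_{f,f'}u^fu^{f'}\big(|N_f\cap N_{f'}|+O(np^2)\big)\longrightarrow k!\sum_f\rho_f(u^f)^2$$
in conditional probability. Both $\|v(u)\|_\infty$ and $|H(u)|$ are $O(1/\sigma)$, and $H_V(u;\cdot)$ is independent of the sets $N_f$. By (3.2) and Proposition 3.3, $\mathbb P(\lambda\ge t\mid\mathcal E)\to1$.

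Therefore $\liminf(np)^{-1}\log\mathbb P(\lambda\ge t)\ge-I(t')$ for every $t'>t$. We conclude by the continuity of $I$, proved in Proposition 6.1. ∎

## 4. Concentration and universality over flat vectors

Let $F^G$ and $H_S^G$ be obtained from $F$ and $H_S$ by replacing the $X_e$ with independent $\mathcal N(0,1/n)$ variables.

**Lemma 4.1.** For all $M,\delta,\varepsilon>0$ there is $c>0$ such that, for large $n$ and uniformly in $S,y,v$,
$$\mathbb P(|F-\mathbb EF^G|>\varepsilon)\le\mathrm e^{-cn}.$$

*Proof.* For $w\in\mathcal W$, the coefficient of $X_e$ in $H_S(x;w)$ is bounded in absolute value by
$$c_e:=\sqrt{k!}\,|x^{e\cap S}|\,(M/\sqrt n)^{|e\setminus S|}.$$
Since $|e\setminus S|\ge2$, we have $c_e\le C/n$. Also $\sum_ec_e^2\le(1+M^2)^k$.

Reveal the $X_e$ one at a time. The increments of the Doob martingale of $F$ are at most $c_e/\sigma\le C/n$. Their conditional variances sum to at most $2\sum c_e^2/n\le C/n$. Freedman's inequality [10] bounds the probability of a deviation $\varepsilon$ by $2\exp(-\varepsilon^2/(2s+2a\varepsilon))$, where $a$ bounds the increments and $s$ the total conditional variance. Thus $F$ concentrates around $\mathbb EF$ at speed $n$.

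To compare expectations, set
$$\Psi:=\frac1{\beta n}\log\sum_{w\in\mathcal W}\exp\Big(\beta n\big(\langle v,w\rangle+H_S(x;w)\big)\Big).$$
As $|\mathcal W|\le(2M/\delta+1)^n$, we have $0\le\Psi-F\le C/\beta$. The third derivative of $\Psi$ in $X_e$ is $(\beta n)^2$ times a third central moment of a variable bounded by $c_e$. It is thus at most $8\beta^2n^2c_e^3$ in absolute value. Replace the variables by Gaussians one at a time and use Taylor's formula. The first two moments agree, so
$$|\mathbb E\Psi-\mathbb E\Psi^G|\le C\beta^2n^2\Big(\frac1{n\sigma}+n^{-3/2}\Big)\sum_ec_e^3\le C\beta^2\big(\sigma^{-1}+n^{-1/2}\big).$$
Let $n\to\infty$ and then $\beta\to\infty$. ∎

*Proof of Proposition 3.2.* By Lemma 4.1 it suffices to estimate $\mathbb EF^G$. Take $N=n$, and expand $H_S^G(x;\cdot)$ and $G_q$ in monomials of $w$. Each has independent centred Gaussian coefficients. A square-free monomial of degree $j\ge2$ in the coordinates outside $S$ has variance $k!\,\Sigma_{k-j}(x)/n$ in the first and $\nu^{(j)}(q)/n$ in the second. No other monomial occurs in the first. By (3.1), we can write
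$$G_q=H_S^G(x;\cdot)+R$$
with $R$ an independent centred Gaussian polynomial. Jensen's inequality and Lemma 3.1(a) give part (a).

Under the assumptions of (b), the estimate (3.1) and $\|w\|_\infty\le M/\sqrt n$ give $\operatorname{Var}R(w)=o(1/n)$, uniformly on $\mathcal W$. Since $\log|\mathcal W|=O(n)$, we get $\mathbb E\max_{\mathcal W}|R|=o(1)$. So we may work with $G_q$.

Let $w^*$ maximise $\langle v,w\rangle+G_q(w)$ over $w$ vanishing on $S$ with $\|w\|^2\le r-q$. By Lemma 3.1(a) in dimension $n-|S|\sim n$, the expected maximum is $P(q,\|v\|^2)+o(1)$. If $\|v\|<\varepsilon/8$ we replace $v$ by $0$, at a total cost of $\varepsilon/4$. Otherwise $v/\|v\|$ is asymptotically flat.

By rotation invariance we can choose $w^*$ so that its component $w^\perp$ orthogonal to $v$ has a uniformly distributed direction. Then $\mathbb E(w_i^\perp)^4\le C/n^2$. Clip the entries of $w^*$ at $\pm M/\sqrt n$ and round them towards zero, to obtain $w\in\mathcal W$. The two flatness bounds give
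$$\limsup_n\ \big(\mathbb E\|w-w^*\|^2\big)^{1/2}\le\delta+o_M(1),$$
where $o_M(1)\to0$ as $M\to\infty$. The Lipschitz bound in Lemma 3.1(a) now proves (b). ∎

## 5. Large deviation upper bound

The main step is to show that, at speed $np$, only the codegrees matter. Write $x_V$ for the restriction of $x$ to $V$.

**Proposition 5.1.** Fix $m\in\mathbb N$, $K\ge1$ and $\kappa,\varepsilon\in(0,1)$. The following holds w.o.p. For every set $V$ of $m$ vertices that contains all $\kappa$-heavy sets and satisfies $\max_{f\subset V}\hat\rho_f\le K$,
$$|H(x)|\le(1+\kappa)\,\Gamma\big(x_V,(\hat\rho_f)_{f\subset V}\big)+\varepsilon\qquad\text{for all }x\in\mathbb B^n .$$

In Sections 5.1 and 5.2 we fix $V$, $u$, and an admissible $\gamma:[0,r]\to[1/B,B]$. All arguments there apply equally to $-H$.

### 5.1. The localised part

Let $\delta\in(0,1/2)$ and let $M'$ be large. Put
$$b_j:=(1+\delta)^{-j},\qquad\ell_j:=\log(nb_j^2),\qquad\pi_j:=\mathrm e^{-(1+\delta)\ell_j}\qquad(0\le j\le J),$$
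where $J$ is the first index with $b_J\le M'/\sqrt n$. The $\ell_j$ form a decreasing arithmetic progression, and $\ell_J\ge2\log(M'/2)$.

Let $\mathcal Y$ be the set of vectors $y$ vanishing on $V$, with entries in $\{0,\pm b_0,\dots,\pm b_J\}$ and $\|y\|^2\le r$. For $y\in\mathcal Y$ put $x=u+y$, $S=V\cup\operatorname{supp}y$ and $q=\|y\|^2$. Vertex $i$ has *level* $j$ if $|y_i|=b_j$, and the vertices of $V$ have level $-\infty$.

Let $q_j$ be the sum of $y_i^2$ over vertices of level at most $j$, so that $q_j=0$ for $j<0$. For $f\subset S$, let $j(f)$ be the largest level in $f$.

**Proposition 5.2.** If $M'$ is large in terms of $\delta$ and $B$, then w.o.p., for all $y\in\mathcal Y$,
$$H(x)\le\frac12\int_0^q\frac1\gamma+\frac{k!}2\sum_{f\subset S}\gamma(q_{j(f)})(x^f)^2\sum_{i\in S\setminus f}X_{f\cup i}^2+6B\delta .$$

*Proof.* **Step 1: weights.** Let $T=\lceil2B^2/\delta\rceil$ and $\omega=np\sqrt{\log(1/p)}$. Define
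$$g_j:=\frac1T\sum_{l=1}^T\gamma(q_{j-l}),\qquad\theta_j:=\max\Big(\frac\omega\delta,\ \frac{2(1-\delta)g_j\ell_j}{b_j^2}\Big).$$
Since $\gamma$ is nonincreasing,
$$\gamma(q_{j-1})\le g_j\le\gamma(q_{j-T}),\qquad g_{j+1}/g_j\ge1-B^2/T\ge1-\delta/2 .\tag{5.1}$$
For large $M'$ we also have $\ell_{j+1}/\ell_j\ge1-\delta/2$. As $(1-\delta/2)(1+\delta)\ge1$, the sequence $\theta_j$ is nondecreasing.

Order $S$ by level, breaking ties by label. Write $f\prec i$ if all vertices of $f$ precede $i$. For $i$ of level $j\ge0$ set
$$Z_{f,i}:=\sqrt{k!}\,X_{f\cup i}x^f,\qquad\Phi_i:=\sum_{f\prec i}\Big(y_iZ_{f,i}-\frac{g_j}2Z_{f,i}^2\,\mathbf 1\{j(f)\le j-T\}\Big).$$
For fixed $y$ the $\Phi_i$ are independent, because each hyperedge has only one last vertex.

**Step 2: an exponential moment.** We claim that, for $i$ of level $j$ and large $n$,
$$\log\mathbb E\,\mathrm e^{\theta_j\Phi_i}\le\delta\theta_jb_j^2 .\tag{5.2}$$

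Suppose first that $\theta_j=\omega/\delta$. The Kearns–Saul inequality [13] states that, for all real $s$,
$$\log\mathbb E\,\mathrm e^{s(\xi_e-p)}\le\frac{(1-2p)s^2}{4\log((1-p)/p)}.$$
Dropping the negative terms in $\Phi_i$, we bound the left side of (5.2) by $k\theta_j^2b_j^2/(\sigma^2\log(1/p))=o(\theta_jb_j^2)$.

Suppose next that $\theta_j=2(1-\delta)g_j\ell_j/b_j^2$. Every summand of $\Phi_i$ is at most $b_j^2/(2g_j)$. If $j(f)\le j-T$, this follows by completing the square. Otherwise $|x^f|\le(1+\delta)^Tb_j$, so $|y_iZ_{f,i}|\le Cb_j^2/\sigma$, which suffices for large $n$.

Thus $\theta_j$ times the summand is at most $\min(s,(1-\delta)\ell_j)$, where $s=\theta_jy_iZ_{f,i}$. By treating $s\le1$ and $s>1$ separately, we see that
$$\mathrm e^{\min(s,(1-\delta)\ell_j)}\le1+s+s^2\mathrm e^{(1-\delta)\ell_j}.$$
The $Z_{f,i}$ are independent and centred, with $\sum_f\mathbb EZ_{f,i}^2\le k/n$. Also $\theta_j/n\le2B\ell_j\mathrm e^{-\ell_j}$. Hence
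$$\log\mathbb E\,\mathrm e^{\theta_j\Phi_i}\le\frac kn\theta_j^2b_j^2\,\mathrm e^{(1-\delta)\ell_j}\le2kB\ell_j\mathrm e^{-\delta\ell_j}\cdot\theta_jb_j^2 .$$
This proves (5.2) when $M'$ is large.

**Step 3: a weighted union bound.** Put
$$L_j(y):=\sum_{i\text{ of level }j}\big[\theta_j(\Phi_i-\delta b_j^2)+\log\pi_j\big]-2n\pi_j .$$
The partial sum $L_0+\dots+L_l$ depends on $y$ only through its restriction to levels at most $l$. Let $\mathcal Y_l$ be the set of these restrictions, and let $\pi(y)$ be the product of $\pi_{\text{level}(i)}$ over $i\in\operatorname{supp}y$. Then
$$\sum_{y\in\mathcal Y_l}\pi(y)\le\Big(1+2\sum_{j\le l}\pi_j\Big)^n\le\exp\Big(2n\sum_{j\le l}\pi_j\Big).\tag{5.3}$$
Together with (5.2), this gives $\sum_{y\in\mathcal Y_l}\mathbb E\,\mathrm e^{L_0+\dots+L_l}\le1$. By Markov's inequality, outside an event of probability at most $(J+1)\mathrm e^{-\omega}$, all partial sums are at most $\omega$ for all $y\in\mathcal Y$. This holds w.o.p., since $J=O(\log n)$.

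**Step 4: summation by parts.** The weights $1/\theta_j$ are positive and nonincreasing. Therefore $\sum_jL_j/\theta_j\le\omega/\theta_0\le\delta$. There are $(q_j-q_{j-1})/b_j^2$ vertices of level $j$, so rearranging gives
$$\sum_i\Phi_i\le2\delta+\frac{1+\delta}{1-\delta}\sum_j\frac{q_j-q_{j-1}}{2g_j}+B\sum_j\mathrm e^{-\delta\ell_j}.$$
The last term is a geometric series, and is at most $\delta$ for large $M'$. By (5.1), $\sum_j(q_j-q_{j-1})/g_j\le\int_0^q1/\gamma\le B$.

Finally, $H(x)=H(u)+\sum_i\sum_{f\prec i}y_iZ_{f,i}$ and $|H(u)|\le C/\sigma\le\delta$. Every penalty present in $\Phi_i$ has $g_j\le\gamma(q_{j-T})\le\gamma(q_{j(f)})$. Adding the penalties back proves the proposition. ∎

We also need to know that $\mathcal Y$ is small. Since $\ell_j=nb_j^2\,\ell_j\mathrm e^{-\ell_j}$, every $y\in\mathcal Y$ has $-\log\pi(y)\le2n\ell_J\mathrm e^{-\ell_J}$. Hence (5.3) gives, for fixed $\delta$,
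$$\log|\mathcal Y|\le n\cdot o_{M'}(1).\tag{5.4}$$

### 5.2. The flat part

The norm of the field $v(x)$ does not concentrate at speed $n$. We therefore truncate the field, and pay for the truncation with the same quadratic penalty.

**Proposition 5.3.** For all $M,\delta,\varepsilon>0$ there is $c>0$, independent of $M'$, with the following property. For large $n$ and each $y\in\mathcal Y$, with probability at least $1-\mathrm e^{-cn}$, all $w\in\mathcal W$ satisfy
$$H(x+w)-H(x)\le\frac{k!}2\gamma(q)\sum_{f\subset S}(x^f)^2\sum_{i\notin S}X_{f\cup i}^2+\frac12\int_q^r\Big(\gamma\nu''+\frac1\gamma\Big)+2\varepsilon .$$

*Proof.* Write $g=\gamma(q)$ and $v=v(x)$. Let $\bar v$ be $v$ with its entries clipped at $\pm M/(g\sqrt n)$. Define
$$\varphi(s):=\max_{|a|\le M}\Big(as-\frac{a^2}{2g}\Big),\qquad\psi(s):=\min\Big(\frac{gs^2}2,\ 2M|s|\Big).$$
Then $\varphi(\sqrt n\,v_i)=M\sqrt n\,|v_i-\bar v_i|+gn\bar v_i^2/2$. So for $w\in\mathcal W$,
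$$\langle v,w\rangle\le\langle\bar v,w\rangle-\frac g2\|\bar v\|^2+\frac1n\sum_{i\notin S}\varphi(\sqrt n\,v_i).$$
Since $\|\bar v\|\le MB$, we can apply Proposition 3.2(a) conditionally on $\bar v$, and bound $P(q,\|\bar v\|^2)$ by inserting $\gamma$ in (1.1). The terms $g\|\bar v\|^2/2$ cancel. As $\psi(s)\le gs^2/2$, it remains to prove that
$$\mathbb P\Big(\sum_{i\notin S}U_i>\varepsilon n\Big)\le\mathrm e^{-cn},\qquad U_i:=\varphi\Big(\sum_{f\subset S}Y_f\Big)-\sum_{f\subset S}\psi(Y_f),\tag{5.5}$$
where $Y_f=\sqrt{n\,k!}\,X_{f\cup i}x^f$. The $U_i$ are independent. For each $i$, the $Y_f$ are independent and centred, with $\sum\mathbb EY_f^2\le k$. We need three bounds.

First, $\mathbb EU_i\le0$. Split each $Y_f$ according to whether $|Y_f|\le4M/g$, and centre both parts. Since $\varphi$ is $M$-Lipschitz and $\varphi(s)\le gs^2/2$,
$$\mathbb E\varphi\Big(\sum Y_f\Big)\le\sum_f\mathbb E\Big[\frac g2Y_f^2\mathbf 1_{|Y_f|\le4M/g}+2M|Y_f|\mathbf 1_{|Y_f|>4M/g}\Big]=\sum_f\mathbb E\psi(Y_f).$$

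Second, $\mathbb EU_i^2\le C$. This follows from $0\le\varphi(s)\le M|s|$, $\sum\mathbb E\psi(Y_f)\le gk/2$ and $\sum\mathbb E\psi(Y_f)^2\le4M^2k$.

Third, $\mathbb E\,\mathrm e^{U_i}\le C$. Indeed $\mathrm e^{\pm Ms-\psi(s)}\le1\pm Ms+Cs^2$ for all real $s$. For $|s|\le4M/g$ this is Taylor's formula, and for larger $|s|$ the left side is at most $1$. Thus
$$\mathbb E\,\mathrm e^{U_i}\le\sum_\pm\prod_f\mathbb E\,\mathrm e^{\pm MY_f-\psi(Y_f)}\le2\mathrm e^{Ck}.$$

For $0\le a\le1/2$ we have $\mathrm e^{aU}\le1+aU+Ca^2(U^2+\mathrm e^U)$. Hence $\mathbb E\,\mathrm e^{aU_i}\le\mathrm e^{Ca^2}$, with $C$ depending only on $M$, $B$ and $k$. Chernoff's inequality gives (5.5). ∎

### 5.3. Proof of Proposition 5.1

Fix $V,u,\gamma$ as above, and take $\delta=\varepsilon/(6B)$. Given $M$, choose $M'>M$ so large that Proposition 5.2 applies and that, by (5.4), $|\mathcal Y|\le\mathrm e^{cn/2}$, with $c$ from Proposition 5.3. Then w.o.p. both propositions hold for all $y\in\mathcal Y$. Add them, and use (1.2) and $\gamma(q)\le\gamma(q_{j(f)})$:
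$$|H(x+w)|\le\frac{k!}2\sum_{f\subset S}\gamma(q_{j(f)})(x^f)^2\hat\rho_f+\frac12\int_0^r\frac1\gamma+\frac12\int_q^r\gamma\nu''+3\varepsilon .$$
The sets $f\subset V$ contribute $\gamma(0)\tau/2$, where $\tau=k!\sum_{f\subset V}\hat\rho_f(u^f)^2$. If $V$ is as in the proposition, all other sets have $\hat\rho_f\le1+\kappa$. By (3.1),
$$k!\sum_{0\le j(f)\le l}(x^f)^2\le\nu'(q_l)-\nu'(0)\qquad\text{for every }l .$$
Since $\gamma$ is nonincreasing, summation by parts gives
$$k!\sum_{f\subset S,\ f\not\subset V}\gamma(q_{j(f)})(x^f)^2\le\sum_j\gamma(q_j)\big(\nu'(q_j)-\nu'(q_{j-1})\big)\le\int_0^q\gamma\nu'' .$$
Therefore
$$|H(u+y+w)|\le\frac{1+\kappa}2\Big[\gamma(0)\tau+\int_0^r\Big(\gamma\nu''+\frac1\gamma\Big)\Big]+3\varepsilon .\tag{5.6}$$

It remains to discretise. By Lemma 3.1(b) there is a finite set $\mathcal U\subset\mathbb B^m$ such that each $u_0\in\mathbb B^m$ has some $u\in\mathcal U$ with
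$$\|u\|\le\|u_0\|,\qquad\|u-u_0\|\le\varepsilon,\qquad\Gamma(u,\rho)\le\Gamma(u_0,\rho)+\varepsilon\ \text{ whenever }\max_f\rho_f\le K .$$
For each $u\in\mathcal U$, choose finitely many $\gamma$ so that for every $\tau\in[0,kK]$ one of them is $\varepsilon$-optimal for $P_u(0,\tau)$. This fixes a common $B$, and hence $\delta$.

Choose $1=M_1<\dots<M_{L+1}$, with $L=\lceil\delta^{-2}\rceil$, so that each $(M_l,M_{l+1})$ is a valid pair $(M,M')$ for all these $u$ and $\gamma$. There are at most $n^m$ placements of $V$. So w.o.p. (5.6) holds for all these choices at once.

Now let $x\in\mathbb B^n$ be arbitrary. For some $l\le L$, the entries with modulus in $(M_l/\sqrt n,M_{l+1}/\sqrt n]$ have total squared mass at most $\delta^2$. Replace $x_V$ by its approximation $u\in\mathcal U$. Outside $V$, delete these intermediate entries. Round the larger entries towards zero to get $y\in\mathcal Y$, and round the smaller ones towards zero to get $w\in\mathcal W$.

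Then $\|x-(u+y+w)\|\le\varepsilon+3\delta\le2\varepsilon$. Since $H$ is $k\lambda$-Lipschitz,
$$|H(x)|\le(1+\kappa)\Gamma(x_V,\hat\rho)+7\varepsilon+2k\varepsilon\lambda .$$
By Lemma 3.1(c), $\Gamma(x_V,\hat\rho)\le\sqrt{kK}$. If $\varepsilon\le1/(4k)$, maximising over $x$ shows that $\lambda$ is bounded by a constant depending only on $k$ and $K$. Renaming $\varepsilon$ ends the proof. ∎

### 5.4. Large deviations of the codegrees

**Lemma 5.4.** For all $\kappa,c>0$, $\ \limsup(np)^{-1}\log\mathbb P(\mathcal C_\kappa>c)\le-c$.

*Proof.* Each heavy set contributes at least $h(1+\kappa)$. So if $\mathcal C_\kappa>c$, some family of at most $N=\lfloor c/h(1+\kappa)\rfloor+1$ heavy sets already contributes more than $c$. There are $n^{O(1)}$ choices for this family and for its codegrees $d_f$.

Two distinct $(k-1)$-sets lie in at most one common $k$-set. Discarding the shared $k$-sets makes the codegrees independent binomials, and lowers each by at most $N$. By Chernoff's inequality, each choice has probability at most
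$$\prod_f\exp\Big(-np\,h\Big(\frac{d_f-N}{np}\Big)\Big)\le\exp\big(-cnp+N^2\log n\big).$$
Here we used $h'\le\log n$ on $[1,1/p]$. A union bound concludes the proof. ∎

### 5.5. Proofs of the upper bound in Theorem 1.3 and of Theorem 1.6

Fix $c>0$ and $\kappa\in(0,1)$. On the event $\mathcal C_\kappa\le c$, the heavy sets lie in a set $V$ of $m$ vertices and all $\hat\rho_f\le K$, where $m$ and $K$ depend only on $c$ and $\kappa$.

Let $\rho^*_f=\hat\rho_f$ for heavy $f$, and $\rho_f^*=1$ for the other $f\subset V$. Then $\sum h(\rho^*_f)\le c$ and $\hat\rho\le(1+\kappa)\rho^*$. By (1.1) and Proposition 5.1, for any $\varepsilon'>0$, w.o.p. the event $\mathcal C_\kappa\le c$ implies
$$|H(x)|\le(1+\kappa)^2\,\Gamma(x_V,\rho^*)+\varepsilon'\qquad\text{for all }x\in\mathbb B^n.\tag{5.7}$$

Let $c<I(t)$. By continuity there is $t'\in(E_k,t)$ with $c<I(t')$. Then $\Gamma(x_V,\rho^*)<t'$, by the definition of $I$. Hence, for all small $\kappa$,
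$$\frac1{np}\log\mathbb P(\lambda\ge t,\ \mathcal C_\kappa\le c)\to-\infty .\tag{5.8}$$
Combining (5.8) with Lemma 5.4 and letting $c\uparrow I(t)$ completes the proof of Theorem 1.3.

The first claim of Theorem 1.6 follows from (5.8), Lemma 5.4 and Theorem 1.3. For the second, take $c=I(t)+\varepsilon$ and $\kappa$ with $(1+\kappa)^2E_k<t$. Suppose that $|x^f|<\eta$ for all heavy $f$. Lemma 3.1(b) and Proposition 6.1(a) give
$$\Gamma(x_V,\rho^*)\le\Gamma(x_V,\mathbf 1)+C\eta\le E_k+C\eta .$$
For small $\eta$ and $\varepsilon'$, (5.7) then gives $|H(x)|<t$. So $x$ is not a maximiser when $\lambda\ge t$. ∎

## 6. Analysis of the optimisation problem

The arguments of this section are deterministic, given Lemma 3.1.

### 6.1. General properties

**Proposition 6.1.**

(a) There is $\kappa_0>0$ such that $\Gamma(u,\rho)\le E_k$ whenever all $\rho_f\le1+\kappa_0$. Hence $I\ge h(1+\kappa_0)$ on $(E_k,\infty)$.

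(b) $I$ is finite, and $I(t)\sim2(k^k/k!)\,t^2\log t$ as $t\to\infty$.

(c) $I$ is continuous on $(E_k,\infty)$.

*Proof.* Write $\tau=k!\sum\rho_f(u^f)^2$ and $q=\|u\|^2$.

(a) Let $\gamma_*$ attain $P_0(0,0)=E_k$, and put $b=\gamma_*(0)$. Insert $\gamma(s)=\gamma_*(q+s)$ in (1.1). We have $\nu_u''(s)\le k(k-1)(q+s)^{k-2}$ and $\tau\le(1+\kappa_0)kq^{k-1}$. Also
$$\gamma_*(q)\,kq^{k-1}\le\int_0^q\gamma_*(s)\,k(k-1)s^{k-2}\,ds .$$
It follows that $\Gamma(u,\rho)\le E_k+\frac12(\kappa_0kb\,q^{k-1}-q/b)$. So $\kappa_0=1/(kb^2)$ works.

(b) Every admissible $\gamma$ satisfies $\gamma(0)\tau+\int_0^r1/\gamma\ge2\sqrt{r\tau}$. With Lemma 3.1(c), this gives
$$r\tau\le\Gamma(u,\rho)^2\le r\tau+k .$$
A single set, with $u_i=k^{-1/2}$ and $\rho=t^2k^k/k!$, gives finiteness and the asymptotic upper bound.

Conversely, suppose $\Gamma(u,\rho)\ge t$. The sets with $\rho_f\le t^2/\log t$ contribute $o(t^2)$ to $r\tau$. By the arithmetic–geometric mean inequality, $r(u^f)^2\le k^{-k}$. So the remaining $\rho_f$ sum to at least $(1-o(1))t^2k^k/k!$. Each of them has $h(\rho_f)\ge(2-o(1))\rho_f\log t$.

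(c) Suppose $\Gamma(u,\rho)\ge t>E_k$, and put $\rho^{(a)}=1+a^2(\rho-1)$. By Lemma 3.1(b), the map $a\mapsto\Gamma(u,\rho^{(a)})$ is convex. It is at most $E_k$ at $a=0$, so it is at least $E_k+a(t-E_k)$ for $a\ge1$. Since $h(1+s)/s^2$ is nonincreasing, $h(\rho_f^{(a)})\le a^4h(\rho_f)$. Therefore
$$I(t)\le I\big(E_k+a(t-E_k)\big)\le a^4I(t)\qquad(a\ge1),$$
which implies continuity. ∎

### 6.2. Proof of Theorem 1.4

Let $k=3$ and $q=\|u\|^2$. Then $\nu_u''(s)=6(q+s)$, so $\Gamma$ depends only on $q$ and $\tau$. It equals
$$Q(q,\tau):=\inf_\gamma\frac12\Big[\gamma(q)\tau+\int_q^1\Big(6s\gamma(s)+\frac1{\gamma(s)}\Big)ds\Big].$$

**Step 1: one pair is optimal.** Let $R\ge8$ and $\sum h(\rho_f)\le h(R)$. We claim that $\tau\le\frac32Rq^2$. A single pair with equal entries and $\rho_f=R$ gives equality.

Assume $q>0$. Put $\mu_i=u_i^2/q$, $s=\sum\mu_i^2$, and $a_f=4\mu_i\mu_j\in[0,1]$ for $f=\{i,j\}$. Hölder's inequality gives $\sum\mu_i^4\ge s^3$. Hence $\sum a_f=2(1-s)$ and $\sum a_f^2\le8s^2(1-s)$. We deduce that
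$$\sum a_f^2\le1,\qquad\sum a_f+2\sum a_f^2\le3 .$$
For $s\ge1/2$ both bounds follow from $\sum a_f\le1$. For $s\le1/2$ the first is clear, and the second follows from
$$3-(1-s)(2+16s^2)=(1-2s)(1+4s-8s^2)\ge0 .$$

For $a\in[0,1]$ we have $R^a-1\le a\log R+a^2(R-1-\log R)$. Since $R-1\ge3\log R$, the two bounds give $\sum(R^{a_f}-1)\le R-1$. By Young's inequality for $h$,
$$\log R\sum\rho_fa_f\le\sum h(\rho_f)+\sum(R^{a_f}-1)\le R\log R .$$
As $\tau=\frac32q^2\sum\rho_fa_f$, the claim follows.

**Step 2: optimising over $q$.** Put $\beta=R/2-1\ge3$ and $Q(q):=Q(q,3(1+\beta)q^2)$. Insert $\gamma(s)=b\,(1+\alpha\frac{1-s}{1-q})$, with $\alpha\ge0$, and optimise over $b$. This gives $Q(q)^2\le F_\alpha(q)$, where
$$F_\alpha(q)=\big[3+\alpha-3q+3\beta(1+\alpha)q^2(1-q)-\alpha q^3\big]\frac{\log(1+\alpha)}\alpha$$
and $F_0(q)=3(1-q)(1+\beta q^2)$. By Lemma 3.1(c), $Q(q)^2=F_0(q)$ when $(1+\beta)q^2\ge(1-q)^2$. This holds for all $q\ge1/3$.

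On $[1/3,1]$ the cubic $F_0$ is maximal at the point $q_\beta\in[1/3,2/3)$ with $\beta q_\beta(2-3q_\beta)=1$. It has no other local maximum in $(0,1)$. The maximal value is
$$t_\beta^2:=\frac{6(1-q_\beta)^2}{2-3q_\beta}.$$
We claim that
$$\max_{0\le q\le1}Q(q)\le\max(E_3,t_\beta).\tag{6.1}$$

If $\beta\ge4$, then $F_0(0)=3\le F_0(1/2)\le t_\beta^2$. So $F_0\le t_\beta^2$ on $[0,1]$.

Now let $3\le\beta\le4$. We use a different bound on each of three intervals.

- On $[0,1/12]$ we have $\beta(1+z_3)q\le1$, so $F_{z_3}\le E_3^2$.
- On $[1/12,1/6]$ the function $F_1$ is convex, so it is bounded by its endpoint values.
- On $[1/6,1]$ we have $F_0\le\max(F_0(1/6),t_\beta^2)$.

It remains to bound
$$F_1(\tfrac1{12})\le2.599+0.027\beta,\qquad F_1(\tfrac16)\le2.423+0.097\beta,\qquad F_0(\tfrac16)\le2.5+0.07\beta .$$
For $\beta\le3.3$, all three are below $2.745<E_3^2$. For $\beta\ge3.3$, all three are below $1.65+0.334\beta\le F_0(0.45)\le t_\beta^2$. This proves (6.1).

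**Step 3: conclusion.** The map $\beta\mapsto t_\beta$ increases strictly and continuously from $\sqrt{8/3}<E_3$ to infinity. Given $t>E_3$, choose $\beta$ with $t_\beta=t$. A single pair with $\rho_f=2+2\beta$ and $q=q_\beta$ attains $\Gamma=t$.

Any cheaper configuration costs at most $h(2+2\beta')$ for some $\beta'\in[3,\beta)$. By Step 1 and (6.1), it has $\Gamma<t$. Hence $I(t)=h(2+2\beta)$, as claimed. ∎

## Appendix A. Proof of Lemma 3.1

We use the following results of Chen and Sen [8, Theorem 1, Propositions 1 and 3]. Let $\zeta(s)=\sum_{j=2}^kc_js^j$ with $c_j\ge0$. Let $G$ be the centred Gaussian field on the unit sphere of $\mathbb R^N$ with covariance $\zeta(\langle w,w'\rangle)/N$, and let $\|v\|^2=\tau$. Then
$$\mathbb E\max_{\|w\|=1}\big(\langle v,w\rangle+G(w)\big)\longrightarrow\min_\phi\frac12\Big[\tau\phi(0)+\int_0^1\Big(\zeta''\phi+\frac1\phi\Big)\Big].$$
The minimum is over admissible $\phi$ on $[0,1]$, written in [8] as $\phi(s)=L-\int_0^s\alpha$. The limit equals $\sqrt{\zeta'(1)+\tau}$ if $\zeta'(1)+\tau\ge\zeta''(1)$. It equals $E_k$ if $\zeta(s)=s^k$ and $\tau=0$.

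*Parts (a)–(c).* The case $q=r$ is trivial, so let $d=r-q>0$. Rescale $w$ by $\sqrt d$ and substitute $\gamma(q+ds)=d\,\phi(s)$. This gives the limit in (a) for the sphere $\|w\|^2=d$.

The ball has the same limit. Indeed, lift it to the sphere in $\mathbb R^{N+1}$, and average out the monomials involving the last coordinate by Jensen's inequality.

We may write
$$G_q(w)=\sum_{j=2}^k\sqrt{\nu^{(j)}(q)/j!}\ \big\langle N^{-1/2}\mathbf g_j,\ w^{\otimes j}\big\rangle,$$
where the tensors $\mathbf g_j$ have i.i.d. standard Gaussian entries. By a standard net argument, the injective norms of $N^{-1/2}\mathbf g_j$ are bounded in $L^2$. This gives the Lipschitz bound. It also shows that the expected maxima are equicontinuous in $(u,q,\|v\|)$, which gives uniform convergence and continuity.

The expected maximum is a rotation invariant, convex, $1$-Lipschitz function of $v$. This completes (b). The inequality in (c) comes from constant $\gamma$, and the rest of (c) is quoted above.

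*Part (d).* Let $v=(\sqrt{\tau_1},\sqrt{\tau_2},0,\dots,0)$ and $w=(a,w')$. Fix $a$. By comparing covariances, $w'\mapsto G_q(a,w')$ has the law of a sum of three independent terms:

- a centred Gaussian constant of variance $O(1/N)$;
- a linear form with i.i.d. $\mathcal N(0,\Delta(q,a)/N)$ coefficients;
- a copy of $G_{q+a^2}$, restricted to $N-1$ coordinates.

The total field acting on $w'$ has squared norm tending to $\tau_2+\Delta(q,a)$. By (a) and Gaussian concentration, the maximum over $w'$ converges in $L^1$ to
$$a\sqrt{\tau_1}+P\big(q+a^2,\tau_2+\Delta(q,a)\big).$$
Negative values of $a$ give no more than positive ones. By the Lipschitz bound, rounding $a$ towards zero to a fine finite grid changes the expected maximum arbitrarily little. This proves (d). ∎
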